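\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Fdepth}{\operatorname{F-depth}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\into}{\hookrightarrow}
\renewcommand{\bar}[1]{\overline{#1}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Sym}{\mathsf{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
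\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cm}{Cohen-Macaulay}

\begin{document}

\title[Depth of modular invariants]
{On the depth and the Cohen-Macaulay property of modular invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a formula for the depth of the invariant algebra $\kk[V]^\G$ of an
arbitrary finite linear group $\G$ in characteristic $p>0$. It involves only
the fixed spaces of the isotropy groups and the cohomology of each isotropy
group relative to the smaller ones, with coefficients in finitely many
symmetric powers of $V^*$. This yields a representation theoretic condition
that is both necessary and sufficient for $\kk[V]^\G$ to be {\cm}. With trivial
coefficients, the same formula computes the depth up to Frobenius. As an
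application, we extend the bireflection theorem for $p$-groups to all finite
groups, perfect groups included. We also show that $\kk[V]^\G$ can only be
{\cm} in the modular case if some element of order $p$ fixes a subspace of
codimension less than $2p$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $V$ be a vector space of dimension $n$ over an algebraically closed field
$\kk$ of characteristic $p>0$, and let $\G \le \GL(V)$ be a finite group. Our
subject is the depth of the algebra of polynomial invariants $\kk[V]^\G$ and, in
particular, the question when this algebra is {\cm}. It always is when $p$ does
not divide $|\G|$ \cite{HE}. For the remaining groups, Kemper \cite{K24} counts
the search for a group or representation theoretic ``if-and-only-if criterion''
among the holy grails of modular invariant theory. We refer to \cite{BH} for
commutative algebra and to \cite{brown} for group cohomology.

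An element $g \in \G$ is called a \emph{$k$-reflection} if $\codim V^g \le k$,
and a \emph{bireflection} if $\codim V^g \le 2$. The standard obstruction to the
{\cm} property says that the first nonzero group $H^k(\G,\kk[V])$ with $k>0$ must
be detected by $(k+1)$-reflections. It goes back to Kemper \cite{K99} and
Lorenz and Pathak \cite{LP}, and it was proved for general {\cm} rings by Lorenz
\cite{lorenz}. The method has two limitations. It yields only necessary
conditions, and it is silent about $H^k$ once a lower cohomology group is
nonzero. The generation theorems derived from it therefore rest on $H^1$ and
cannot see perfect groups. Thus Lorenz's theorem on multiplicative invariants
shows that isotropy groups are generated by bireflections up to a perfect
quotient.

We remove both limitations for polynomial invariants by changing the cohomology
theory. By an \emph{isotropy group} we mean a subgroup
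$\G_v = \{ g \in \G \mid g(v) = v\}$ with $v \in V$. For an isotropy group
$\cH \neq 1$, form the finite $\cH$-set
$$
\Omega_\cH = \bigsqcup_{\K} \cH/\K \ ,
$$
where $\K$ runs over the isotropy groups properly contained in $\cH$. If $X$ is
a $\kk[\cH]$-module, let $H^*(\Omega_\cH,X)$ be the cohomology of the complex of
$\cH$-equivariant maps $\Omega_\cH^{i+1} \to X$; see \S\ref{SS:relative}. Put
$$
\mu(\cH,X) = \inf\{ i>0 \mid H^i(\Omega_\cH,X) \neq 0 \} \ ,
$$
with $\inf \emptyset = \infty$. Finally, the \emph{F-depth} \cite{lyu} of a
graded algebra is the least $i$ such that Frobenius does not act nilpotently on
the $i^{\text{th}}$ local cohomology module at the irrelevant ideal. It lies
between the depth and the dimension. Here is our main result.

\begin{thm}
With $\cH$ running over the nonidentity isotropy groups, we have
\begin{align}
\depth \kk[V]^\G &= \min_{\cH}\ \{\, n,\ \dim V^\cH + 1 + \mu(\cH,\kk[V]) \,\}\ ,
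\tag{a} \\
\Fdepth \kk[V]^\G &= \min_{\cH}\ \{\, n,\ \dim V^\cH + 1 + \mu(\cH,\kk) \,\}\ .
\tag{b}
\end{align}
In {\rm (a)}, one may replace $\kk[V]$ on the right by its part of degree less
than $(|\cH|-1)\dim V^\cH$. In particular, $\kk[V]^\G$ is {\cm} if and only if
$$
H^i(\Omega_\cH,\Sym^d(V^*)) = 0
$$
holds for all $\cH$, all $0 < i < \codim V^\cH - 1$ and all
$d < (|\cH|-1)\dim V^\cH$.
\end{thm}

The right hand sides do not involve the multiplication of $\kk[V]$, and no
invariants need to be known to evaluate them. The criterion is representation
theoretic; it is not a list of groups. Formula (b), on the other hand, is purely
group theoretic: it depends only on the isotropy groups and the dimensions of
their fixed spaces.

The depth was previously determined for cyclic $p$-groups by Ellingsrud and
Skjelbred \cite{ES}, whose argument is the prototype of ours, and for groups of
order not divisible by $p^2$ by Kemper \cite{K01}. Fleischmann, Kemper and Shank
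\cite{FKS} gave a general lower bound in terms of ordinary cohomology and showed
it to be exact for several classes of groups. For permutation groups there are
topological methods; see Blum-Smith and Marques \cite{BM}. Posets of isotropy
groups were used to compute local cohomology by Dufresne and Jeffries \cite{DJ},
in their work on separating invariants. I am not aware of an earlier formula
that applies to all $\G$ and $V$.

Kemper \cite{K99} proved that a $p$-group with {\cm} invariants is generated by
bireflections. For general $\G$, one knows that $\G$ is generated by
bireflections and elements of order prime to $p$, which says nothing if $\G$ is
perfect; see Gordeev and Kemper \cite{GK}, who also bound the depth in terms of
the branch locus with constants that depend on the group. The Theorem leads to
the following statements.

\begin{cor}
Assume that $p$ divides $|\G|$.
\begin{enumerate}
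\item Let $m$ be the largest integer such that $\G$ has a subquotient
$\FF_{p^m} \rtimes \cC$ with $\cC \le \FF_{p^m}^\times$ and
$\FF_p[\cC] = \FF_{p^m}$. Put $\delta = n - \Fdepth \kk[V]^\G$; so $\delta = 0$ if
$\kk[V]^\G$ is {\cm}. Then, in each isotropy group, the $p$-elements that are
$(\delta + 1 + m(2p-3))$-reflections generate a normal subgroup of index prime to $p$.
\item If $V^g$ is maximal among the fixed spaces of elements $g \in \G$ of order
$p$, then
$$
\depth \kk[V]^\G \le \dim V^g + 2p-1 \ .
$$
Thus, if $\kk[V]^\G$ is {\cm}, then $\G$ contains a $(2p-1)$-reflection of order $p$.
\end{enumerate}
\end{cor}

The bound in (a) is best possible for all $p$ and $m$. The bound in (b) does not
depend on the group at all, and it is within $1$ of being optimal; see
\S\ref{SSS:sharp}. Three facts drive the proofs:

\begin{itemize}
\item The complex defining $H^*(\Omega_\G,\kk[V])$ consists of invariant algebras
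of \emph{smaller} isotropy groups, whose depths are known by induction. Its
higher cohomology lives on $V^\G$ and is homogeneous under translations.
\item Modulo Frobenius, only the constant coefficients contribute to this
cohomology. This takes the place of the permutation basis that is available for
multiplicative actions in \cite{lorenz}.
\item The part of a Sylow $p$-subgroup that is not accounted for by smaller
isotropy groups is a vector space over a finite field, and its normalizer acts
by scalars. The affine groups $\FF_q \rtimes \cC$ thus play the role that the
binary icosahedral group plays in \cite{lorenz}.
\end{itemize}

Section~\ref{S:general} treats actions on arbitrary commutative rings; its
outcome is Proposition~\ref{SS:depth}, which requires no vanishing of group
cohomology. Section~\ref{S:linear} establishes the above facts for linear
actions. The Theorem and the Corollary are proved in Section~\ref{S:cm}, which
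ends with examples and an open question.

\section{Finite Group Actions on Rings} \label{S:general}

\subsection{} \label{SS:generalintro}
Throughout this section, $\G$ is any finite group acting by automorphisms on a
commutative ring $R$, and $X$ is a module over the skew group ring of $\G$ over
$R$. We fix a nonempty finite $\G$-set $\Omega$.

\subsection{Relative cohomology} \label{SS:relative}
Let $C^i(\Omega,X)$ be the $R^\G$-module of all $\G$-equivariant maps
$f \colon \Omega^{i+1} \to X$. With the differential
$$
(\partial f)(\omega_0,\dots,\omega_{i+1}) =
\sum_j (-1)^j f(\omega_0,\dots,\widehat{\omega_j},\dots,\omega_{i+1})\ ,
$$
these modules form a complex. Its cohomology $H^*(\Omega,X)$ was introduced by
Adamson \cite{adamson} and Snapper \cite{snapper}. Clearly
$H^0(\Omega,X) = X^\G$ and
\begin{equation} \label{E:terms}
C^i(\Omega,X) \cong \bigoplus_{\underline{\omega}} X^{\G_{\underline{\omega}}}\ ,
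\end{equation}
where $\underline{\omega}$ runs over a transversal for the $\G$-orbits in
$\Omega^{i+1}$ and $\G_{\underline{\omega}}$ is its stabilizer.

Given a homomorphism $\varphi \colon \G' \to \G$, a $\G'$-set $\Omega'$ and a
$\varphi$-equivariant map $\Omega' \to \Omega$, we obtain a map
$H^*(\Omega,X) \to H^*(\Omega',X)$. Suppose that $X$ is a $\kk[\G]$-module and
that all stabilizers in $\Omega$ have order prime to $p$. Then the permutation
modules $\kk[\Omega^{i+1}]$ form a projective resolution of $\kk$, and so
$H^*(\Omega,X) = H^*(\G,X)$. If the same is true of $\Omega'$, then the above map
is the usual map $\varphi^*$ in group cohomology.

\subsection{Relative traces} \label{SS:trace}
Let $\ft$ be the ideal of $R^\G$ that is generated by the relative traces
$$
t = \sum_{g \in \G/\G_\omega} g(r) \qquad (\omega \in \Omega,\ r \in R^{\G_\omega})\ .
$$

\begin{lem}
The ideal $\ft$ annihilates $H^i(\Omega,X)$ for all $i>0$.
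\end{lem}

\begin{proof}
For $t$ as above, define $s \colon C^i(\Omega,X) \to C^{i-1}(\Omega,X)$ by
$$
(sf)(\omega_1,\dots,\omega_i) =
\sum_{g \in \G/\G_\omega} g(r)\, f(g\omega,\omega_1,\dots,\omega_i)\ .
$$
Then $sf$ is equivariant and $\partial s f + s \partial f = tf$.
\end{proof}

\subsection{Computing depth} \label{SS:depth}
Fix a finitely generated ideal $\fa$ of $R^\G$. For any $R^\G$-module $Y$, let
$H^*_\fa(Y)$ denote the cohomology of the \v{C}ech complex of $Y$ on a set of
generators of $\fa$, and put $\depth Y = \inf\{ i \mid H^i_\fa(Y) \neq 0\}$.

\begin{prop}
Let $d$ and $w$ be nonnegative integers such that
\begin{itemize}
\item[(i)] $\depth X^{\G_{\underline{\omega}}} \ge d$ for all
$\underline{\omega} \in \Omega^{i+1}$ and all $i \ge 0$;
\item[(ii)] for each $i>0$, the module $H^i(\Omega,X)$ is zero or has depth $w$.
\end{itemize}
Put $\mu = \inf\{ i>0 \mid H^i(\Omega,X) \neq 0\}$. Then
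$\depth X^\G \ge \min\{d, w+1+\mu\}$. If $w+1+\mu \le d$, then there is a natural
embedding
$$
H^w_\fa(H^\mu(\Omega,X)) \into H^{w+1+\mu}_\fa(X^\G)\ ,
$$
and hence $\depth X^\G = w+1+\mu$.
\end{prop}

\begin{proof}
Put $C = C^\bullet(\Omega,X)$ and $D = C/X^\G$, with $X^\G$ placed in degree $0$.
Then $H^0(D) = 0$ and $H^i(D) = H^i(\Omega,X)$ for $i>0$. Write $\HH^*$ for the
cohomology of the tensor product of a complex with the \v{C}ech complex. Since the
latter consists of flat modules, we have exact sequences
$$
\HH^{j-1}(C) \to \HH^{j-1}(D) \to H^j_\fa(X^\G) \to \HH^j(C)\ .
$$
By (i) and \eqref{E:terms}, the spectral sequence
$H^b_\fa(C^a) \Rightarrow \HH^{a+b}(C)$ gives $\HH^j(C) = 0$ for $j<d$. By (ii),
the spectral sequence $H^a_\fa(H^b(D)) \Rightarrow \HH^{a+b}(D)$ is concentrated
in the region $a \ge w$, $b \ge \mu$. Therefore, $\HH^j(D) = 0$ for $j < w+\mu$
and, if $\mu$ is finite, $\HH^{w+\mu}(D) = H^w_\fa(H^\mu(\Omega,X)) \neq 0$. Both
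assertions can now be read off from the exact sequences.
\end{proof}

\section{Linear Actions} \label{S:linear}

\subsection{} \label{SS:linearintro}
We return to the setting of the Introduction and put
$$
R = \kk[V]\ , \qquad W = V^\G\ , \qquad w = \dim W\ .
$$
For any reduced $\kk$-algebra $A$, let $A_\infty = \bigcup_e A^{1/p^e}$ denote its
perfect closure. Depths will be taken with respect to the irrelevant ideal $\fm$
of $R^\G$. For a subgroup $\cH \le \G$, the irrelevant ideal of $R^\cH$ is the
radical of $\fm R^\cH$; so it gives the same depths.

Now let $A$ be an affine domain and $\fn$ a maximal ideal of $A$. The module
$H^i_\fn(A_\infty)$ is the direct limit of $H^i_\fn(A)$ under Frobenius. It
vanishes precisely if a power of Frobenius annihilates $H^i_\fn(A)$, by a theorem
of Hartshorne and Speiser \cite{HS}. Since $(R^\cH)_\infty = (R_\infty)^\cH$, we
conclude that
$$
\Fdepth R^\cH = \depth R_\infty^\cH \ .
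$$

\subsection{Isotropy groups} \label{SS:isotropy}
Part (a) of the next lemma is standard. For $X = R$, part (b) is due to Kemper
\cite{K02}.

\begin{lem}
\begin{enumerate}
\item The pointwise stabilizer of any subspace of $V$ is an isotropy group. The
set of isotropy groups is closed under conjugation and intersections.
\item If $\cH$ is an isotropy group and $X = R$ or $X = R_\infty$, then
$\depth X^\G \le \depth X^\cH$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The pointwise stabilizer of a subspace $U$ equals $\G_v$ for each $v \in U$
that avoids the finitely many proper subspaces of the form $U \cap V^g$. The rest
is immediate from this.

(b) Let $\cH = \G_v$ and $A = R^\G$, and let $\fn$ be the maximal ideal of $A$
corresponding to $v$. The completion of $R$ at $\fn$ is the product of the
completions of $R$ at the points of the orbit of $v$. Taking invariants, we see
that $\widehat{A}_\fn$ is the completion of $R^\cH$ at the image of $v$.
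Translation by $v$ commutes with $\cH$ and identifies this with the completion of
$R^\cH$ at its irrelevant ideal. Thus it suffices to show that $H^i_\fm(Y) = 0$
implies $H^i_\fn(Y) = 0$, for $Y = A$ and for $Y = A_\infty$.

Write $A = S/I$, where $S$ is a positively graded polynomial algebra in $N$
variables and $I$ is homogeneous. By local duality, $H^i_\fn(A) = 0$ if and only
if $\Ext^{N-i}_S(A,S)_\fn = 0$. By Lyubeznik's theorem \cite[Theorem 1.1]{lyu},
Frobenius is nilpotent on $H^i_\fn(A)$ if and only if $H^{N-i}_I(S)_\fn = 0$. The
same applies to $\fm$. Finally, a graded $S$-module that vanishes upon
localization at the irrelevant ideal is zero.
\end{proof}

By (a), the isotropy groups for the action of an isotropy group $\cH$ on $V$ are
just the isotropy groups of $\G$ that are contained in $\cH$. We may therefore
concentrate on $\cH = \G$. For the rest of this section, assume that $\G \neq 1$
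and put $\Omega = \Omega_\G$. The stabilizers $\G_{\underline{\omega}}$ in
\eqref{E:terms} are exactly the groups $\G_v$ with $v \in V \setminus W$.

\subsection{Cohomology} \label{SS:cohomology}
We now verify hypothesis (ii) of Proposition~\ref{SS:depth}. The description of
the zeros of $\ft$ in the proof is a case of Fleischmann's results on relative
trace ideals \cite{F}.

\begin{lem}
Let $i>0$.
\begin{enumerate}
\item $H^i(\Omega,R)$ is either zero or a {\cm} $R^\G$-module whose support is the
image of $W$. In the latter case, its depth is $w$.
\item $H^i(\Omega,R_\infty) \cong H^i(\Omega,\kk) \otimes_\kk \kk[W]_\infty$. If
nonzero, this module has depth $w$.
\end{enumerate}
\end{lem}

\begin{proof}
For $v \in V \setminus W$, choose $f \in R$ with $f(v) = 1$ and vanishing at all
other points of the orbit of $v$. The product $r = \prod_{h \in \G_v} h(f)$ has
the same properties, and so its relative trace from $\G_v$ to $\G$ has value $1$
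at $v$. Consequently,
\begin{equation} \label{E:zeros}
\text{all common zeros of $\ft$ in $V$ belong to $W$.}
\end{equation}

(a) The $R^\G$-module $Y = H^i(\Omega,R)$ is finitely generated. By
Lemma~\ref{SS:trace} and \eqref{E:zeros}, its support is contained in the image
of $W$. Translations by elements of $W$ commute with $\G$; so they act compatibly
on $R^\G$ and on $Y$, and they permute the closed points of the image of $W$
transitively. If $Y \neq 0$, then its support is therefore the entire image of
$W$. Moreover, $Y$ is {\cm} on some nonempty open subset of its support, and
hence everywhere.

(b) Let $\fP \subseteq R$ be the ideal of $W$ and let $\fP_\infty$ be the kernel
of $R_\infty \to \kk[W]_\infty$. Consider a subgroup $\K \le \G$ of order $p^a l$
with $p \nmid l$. For $f \in R_\infty$, the elementary symmetric function of
degree $p^a$ in the elements $h(f)$ $(h \in \K)$ is $\K$-invariant, and its
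restriction to $W$ is that of $\binom{p^a l}{p^a} f^{p^a} = l f^{p^a}$. Taking
roots, we see that $R_\infty^\K \to \kk[W]_\infty$ is onto. In view of
\eqref{E:terms}, we obtain an exact sequence of complexes
$$
0 \to C^\bullet(\Omega,\fP_\infty) \to C^\bullet(\Omega,R_\infty) \to
C^\bullet(\Omega,\kk) \otimes_\kk \kk[W]_\infty \to 0 \ .
$$
For the asserted isomorphism, it suffices to show that
$H^i(\Omega,\fP_\infty) = 0$ for all $i>0$.

Let $z \in C^i(\Omega,\fP_\infty)$ be a cocycle. Raising values to the
$p^{\text{th}}$ power is an additive automorphism of the complex. So it is enough
to show that $z^{p^e}$ is a coboundary for some $e$, and we may assume that $z$
belongs to the finitely generated $R^\G$-module $C = C^i(\Omega,\fP)$. Each value
$z(\underline{\omega})$ lies in $\fP \cap R^{\K}$, where
$\K = \G_{\underline{\omega}}$. By \eqref{E:zeros} and the Nullstellensatz, some
power of this value belongs to $\ft R^\K$. Hence, for any given $N$, we have
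$z^{p^e} \in \ft^N C$ if $e$ is large. Let $Z \subseteq C$ be the module of
cocycles. By the Artin-Rees lemma, $\ft^N C \cap Z \subseteq \ft Z$ for some $N$,
and $\ft Z$ consists of coboundaries by Lemma~\ref{SS:trace}. This proves the
claim.

Finally, $\kk[W]_\infty$ is a free module over $\kk[W]$, which is a finitely
generated {\cm} $R^\G$-module of dimension $w$. So $\kk[W]_\infty$ has depth $w$.
\end{proof}

\subsection{Affine groups} \label{SS:affine}
Let $\M$ be the normal subgroup of $\G$ that is generated by all $p$-elements $g$
with $V^g \neq W$, that is, by the $p$-elements of the proper isotropy groups.
Put $\bar{\G} = \G/\M$. In the remainder of this section, we assume that
\begin{equation} \label{E:hyp}
\text{$p$ divides $|\bar{\G}|$.}
\end{equation}
Fix a Sylow $p$-subgroup $\cP \le \G$ and write its normalizer as
$\cP \rtimes \cC$, by the Schur-Zassenhaus theorem. The image
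$\bar{\cP} \le \bar{\G}$ is nontrivial.

\begin{lem}
There is a character $\chi \colon \cC \to \kk^\times$ with the following
properties, where $\FF_q = \FF_p[\chi(\cC)]$.
\begin{enumerate}
\item $\bar{\cP}$ is an $\FF_q$-vector space on which $\cC$ acts by multiplication
by $\chi$.
\item The $\kk[\cC]$-module $(V/W)^\cP$ is a sum of characters of the form
$\chi^{-p^a}$.
\item There are subgroups $\cQ \trianglelefteq \K \le \cP$ such that $\cQ$ fixes a
vector outside $W$ and the map $\K \to \bar{\cP}$ is onto with kernel $\cQ$.
\end{enumerate}
\end{lem}

\begin{proof}
The $\kk[\cC]$-module $(V/W)^\cP$ is nonzero and semisimple. Let $S$ be any simple
submodule. For $g \in \cP$, the operator $g-1$ induces a linear map
$\Phi(g) \colon S \to W$, and
$$
\Phi \colon \cP \to \Hom_\kk(S,W) = S^* \otimes W
$$
is a $\cC$-equivariant group homomorphism. If $\Phi(g)$ is not injective, then $g$
fixes a vector outside $W$, and so $g \in \M$. In particular, $\cQ = \Ker \Phi$ is
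contained in $\M$. By Maschke's theorem, $(\cP \cap \M)/\cQ$ has a $\cC$-stable
complement $\K/\cQ$ in the elementary abelian group $\cP/\cQ$. This proves (c).
Moreover, $\Phi(\K) \cong \bar{\cP}$ as $\FF_p[\cC]$-modules, and all nonzero
elements of $\Phi(\K)$ are injective maps.

Let $E$ be a simple $\FF_p[\cC]$-submodule of $\Phi(\K)$. Since finite division
rings are commutative, $E \otimes_{\FF_p} \kk$ is multiplicity free. The
$\kk$-span of $E$ in $S^* \otimes W$ is therefore multiplicity free as well. It is
also isotypic, because $\cC$ acts trivially on $W$. Hence it is simple, and so it
equals $S^* \otimes u$ for some $u \in W$. Thus the nonzero elements of $E$ are
injective maps of rank $1$, which forces $\dim S = 1$.

Let $\chi^{-1}$ be the character of $S$. Then $\cC$ acts on $S^* \otimes W$ by
multiplication by $\chi$. So $\Phi(\K)$ is an $\FF_q$-subspace, proving (a). The
characters of $\cC$ on $\bar{\cP} \otimes_{\FF_p} \kk$ are thus exactly the
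$\chi^{p^a}$. Since $S$ was arbitrary, (b) follows.
\end{proof}

Write $q = p^m$, and note that $\FF_q \rtimes \chi(\cC)$ is a subquotient of $\G$.
We will need the action of $\cC$ on the cohomology of $\bar{\cP}$. Let $J$ be the
radical of $\kk[\bar{\cP}]$. Then
$J/J^2 \cong \bar{\cP} \otimes_{\FF_p} \kk$ is the sum of the eigenspaces for the
distinct characters $\chi^{p^a}$ $(a \in \ZZ/(m))$. Fix $1 \neq g \in \bar{\cP}$.
The class of $g-1$ has a nonzero component in each of these eigenspaces; so
\begin{equation} \label{E:ell}
g - 1 \equiv \sum_{a} \ell_a \mod J^2
\end{equation}
for suitable eigenvectors $\ell_a \in J \setminus J^2$ of character $\chi^{p^a}$.
Extend the $\ell_a$ to a minimal generating set of $J$ consisting of eigenvectors.
Then $\kk[\bar{\cP}]$ is the tensor product of the algebras
$\kk[\ell] \cong \kk[T]/(T^p)$, with $\ell$ running over these generators. By the
K\"unneth formula, the factor $\kk[\ell_a]$ contributes classes
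\begin{equation} \label{E:classes}
\begin{aligned}
x_a &\in H^1(\bar{\cP},\kk) \quad \text{of character } \chi^{-p^a}\ , \\
\beta_a &\in H^2(\bar{\cP},\kk) \quad \text{of character } \chi^{-p^{a+1}}\ .
\end{aligned}
\end{equation}
For odd $p$, they generate the tensor product of an exterior algebra on the $x_a$
and a polynomial algebra on the $\beta_a$. For $p=2$, the $x_a$ are algebraically
independent and $\beta_a = x_a^2$.

\subsection{Constant coefficients} \label{SS:constant}
The cohomology class in the next proof is familiar from Quillen's work on the
general linear groups over finite fields \cite{quillen}.

\begin{prop}
If \eqref{E:hyp} holds, then $\mu(\G,\kk) \le m(2p-3)$.
\end{prop}

\begin{proof}
The class $\prod_a x_a\beta_a^{p-2}$ is nonzero of degree $m(2p-3)$. It is
$\cC$-invariant, because $\chi^q = \chi$ and $(p-1)\sum_{a<m} p^a = q-1$. By the
Frattini argument, the normalizer of $\bar{\cP}$ in $\bar{\G}$ is the image of
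$\cP \rtimes \cC$. Since $\bar{\cP}$ is abelian, Swan's theorem \cite{swan} says
that restriction is an isomorphism
$H^*(\bar{\G},\kk) \cong H^*(\bar{\cP},\kk)^\cC$. Thus it suffices to embed
$H^*(\bar{\G},\kk)$ into $H^*(\Omega,\kk)$.

Let $\bar{\Omega}$ be the $\bar{\G}$-set of $\M$-orbits in $\Omega$. Its
stabilizers are the images of the proper isotropy groups, and these images have
order prime to $p$ by the definition of $\M$. With $\cQ$ and $\K$ as in
Lemma~\ref{SS:affine}(c), the group $\cQ$ fixes a point of $\Omega$. So there are
equivariant maps
$$
\K/\cQ \to \Omega \to \bar{\Omega}
$$
over the homomorphisms $\K \into \G \to \bar{\G}$. Here, $\K$ acts on $\K/\cQ$
through the regular action of $\bar{\cP}$. By \S\ref{SS:relative}, we obtain maps
$$
H^*(\bar{\G},\kk) = H^*(\bar{\Omega},\kk) \to H^*(\Omega,\kk) \to
H^*(\K/\cQ,\kk) = H^*(\bar{\cP},\kk)
$$
whose composite is the restriction map. The latter is injective, and hence so is
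the first map.
\end{proof}

\subsection{Linear coefficients} \label{SS:linearforms}
When $\M$ is trivial, the dependence on $m$ can be removed by also using the
linear forms on $V$.

\begin{prop}
Assume that $p$ divides $|\G|$ and that $V^g = W$ for all $g \in \G$ of order $p$.
Then $\mu(\G, \kk \oplus V^*) \le 2p-2$.
\end{prop}

\begin{proof}
We have $\M = 1$; so \S\ref{SS:affine} applies with $\cP = \bar{\cP}$. The proper
isotropy groups have order prime to $p$, whence $H^*(\Omega,X) = H^*(\G,X)$ for
all $\kk[\G]$-modules $X$.

Let $1 \neq g \in \cP$, and let $h$ be an element of order prime to $p$ that
commutes with $g$. The subspace $(h-1)V$ is $g$-stable and intersects
$V^h \supseteq W = V^g$ trivially. Hence it is zero, and $h=1$. Therefore, the
centralizer of $g$ is a $p$-group. Since the Sylow $p$-subgroups are abelian, it
follows that $\cP$ is the only one containing $g$. The stable elements theorem
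\cite[III(10.3)]{brown} now gives
$$
H^i(\Omega,X) \cong H^i(\cP,X)^\cC \qquad (i>0)\ .
$$
If $\chi^{(p-1)^2} = 1$, then the class $x_0\beta_0^{p-2}$ of degree $2p-3$ is
$\cC$-invariant by \eqref{E:classes}, and we are done. So assume that
\begin{equation} \label{E:generic}
\chi^{(p-1)^2} \neq 1\ .
\end{equation}

Fix $g$ and the $\ell_a$ as in \eqref{E:ell}, and put $\ell = \sum_a \ell_a$ and
$V_j = \{ u \in V \mid J^j u = 0\}$. Then $V_1 = W = \Ker(g-1)$. More generally,
$V_j = \Ker(g-1)^j$. Indeed, if $(g-1)^j u = 0$, then $(g-1)J^{j-1}u = 0$ by
induction, whence $J^{j-1}u \subseteq W$ and $J^j u = 0$. In particular,
$V_p = V$. Define $t$ by $V_t \neq V = V_{t+1}$. Then $1 \le t \le p-1$, the
ideal $J^{t+1}$ annihilates $V$, and $\ell^t$ acts on $V$ as the nonzero operator
$(g-1)^t$.

We claim that $\ell_a\ell_b V_3 = 0$ for $a \neq b$. By Lemma~\ref{SS:affine}(b),
the space $T = V_2/W$ is the direct sum of its eigenspaces $T_a$ for the
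characters $\chi^{-p^a}$; write $z = \sum_a z_a$ for $z \in T$ accordingly. As
$\cC$ acts trivially on $W$, the map $\ell_a \colon T \to W$ annihilates $T_b$ for
all $b \neq a$. Thus $\ell_a z = \ell z_a$. Now let $u \in V_3$, and let
$z, z' \in T$ be the classes of $\ell_b u$ and $\ell_a u$. Then
$$
\ell z_a = \ell_a\ell_b u = \ell z'_b \ .
$$
The map $\ell \colon T \to W$ coincides with $g-1$, and so it is injective.
Therefore, $z_a = z'_b \in T_a \cap T_b = 0$, proving the claim.

If $t \ge 2$, then $J^{t-2}V \subseteq V_3$. So, in any case,
$\ell^t = \sum_a \ell_a^t$ holds on $V$, and some $\ell_a^t$ is nonzero on $V$.
On $V^*$, the element $\ell_a^t$ acts as the transpose of this operator up to a
sign, because the antipode of $\kk[\cP]$ is $-1$ on $J/J^2$. Furthermore,
$J^{t+1}V^* = 0$, and $\cC$ acts trivially on $V^*/JV^* = W^*$. Hence
\begin{equation} \label{E:top}
V^* = (V^*)^\cC + JV^* \ ,
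\end{equation}
and there is an $f \in (V^*)^\cC$ with $y = \ell_a^t f \neq 0$. The linear form
$y$ is $\cP$-invariant and has character $\chi^{tp^a}$. Put $b = a-1$. By
\eqref{E:classes},
$$
y\beta_b^t \in H^{2t}(\cP,V^*)^\cC \ .
$$
It remains to show that this class is nonzero. Its restriction to the subalgebra
$\kk[\ell_b]$ is, up to a nonzero scalar, the class of $y$ in
$$
\Ext^{2t}_{\kk[\ell_b]}(\kk,V^*) = \Ker \ell_b \big/ \ell_b^{p-1}V^* \ .
$$
If $t<p-1$, then $\ell_b^{p-1}V^* = 0$. If $t = p-1$, then \eqref{E:top} shows
that $\cC$ acts on $\ell_b^{p-1}V^*$ by the character $\chi^{(p-1)p^b}$. By
\eqref{E:generic}, this differs from the character $\chi^{(p-1)p^{b+1}}$ of $y$.
In either case, $y \notin \ell_b^{p-1}V^*$, as required.
\end{proof}

\section{The {\cm} Property} \label{S:cm}

\subsection{Proof of the Theorem} \label{SS:theorem}
Let $X = R$ or $X = R_\infty$, and put $d(\cH) = \depth X^\cH$ for each isotropy
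group $\cH$. Then $d(1) = n$. For $\cH \neq 1$, let $d'(\cH)$ be the minimum of
the numbers $d(\K)$, with $\K$ running over the isotropy groups properly
contained in $\cH$. Lemmas~\ref{SS:isotropy}(a) and \ref{SS:cohomology}, applied
to $\cH$, show that the hypotheses of Proposition~\ref{SS:depth} hold for
$\Omega_\cH$ with $d = d'(\cH)$ and $w = \dim V^\cH$. Moreover,
$d(\cH) \le d'(\cH)$ by Lemma~\ref{SS:isotropy}(b). Therefore,
\begin{equation} \label{E:recursion}
d(\cH) = \min\{\, d'(\cH),\ \dim V^\cH + 1 + \mu(\cH,X) \,\}\ .
\end{equation}
For $X = R$, formula (a) follows by induction on the order of the group. For
$X = R_\infty$, we have $\mu(\cH,X) = \mu(\cH,\kk)$ by
Lemma~\ref{SS:cohomology}(b), and we obtain (b).

We turn to the degree bound; so let $X = R$. The complex
$C^\bullet(\Omega_\cH,R)$ is graded, and discarding homogeneous components of $R$
can only increase $\mu(\cH,R)$. Thus there is nothing to prove if $d(\G) = n$.
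Otherwise, choose an isotropy group $\cH$ that is minimal subject to
$d(\cH) = d(\G)$. Then $\cH \neq 1$ and $d(\cH) < d'(\cH)$. With
$w = \dim V^\cH$ and $\mu = \mu(\cH,R)$, equation \eqref{E:recursion} gives
$d(\G) = w+1+\mu$. It suffices to show that the least degree $e$ of a nonzero
homogeneous element of $Y = H^\mu(\Omega_\cH,R)$ satisfies $e < (|\cH|-1)w$.

Choose linear forms $f_1,\dots,f_w$ that restrict to a basis of $(V^\cH)^*$. By
Lemma~\ref{SS:cohomology}(a), their norms $\prod_{h \in \cH} h(f_j)$ form a
homogeneous system of parameters for the {\cm} module $Y$. So $Y$ is graded free
over the polynomial algebra on these norms, and hence $H^w_\fm(Y)$ is nonzero in
degree $e - w|\cH|$. Proposition~\ref{SS:depth} provides an embedding of graded
modules
$$
H^w_\fm(Y) \into H^{w+1+\mu}_\fm(R^\cH)\ .
$$
By a theorem of Symonds \cite{symonds}, the invariant algebra of any finite linear
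group has Castelnuovo-Mumford regularity at most $0$; that is, $H^j_\fm(R^\cH)$
vanishes in all degrees greater than $-j$. Therefore,
$e \le w|\cH| - (w+1+\mu) < (|\cH|-1)w$.

Finally, $R^\G$ is {\cm} if and only if its depth equals $n$. By what we have
shown, this amounts to the stated vanishing condition.
\qed

\subsection{Proof of the Corollary} \label{SS:corollary}
(a) Put $k = \delta + 1 + m(2p-3)$. We show by induction on $|\cH|$ that each
$p$-element of an isotropy group $\cH$ is a product of $p$-elements of $\cH$ that
are $k$-reflections. This is clear if $\codim V^\cH \le k$. Otherwise, formula (b)
of the Theorem gives
$$
\mu(\cH,\kk) \ge \codim V^\cH - 1 - \delta > m(2p-3)\ .
$$
By Proposition~\ref{SS:constant} and our choice of $m$, condition \eqref{E:hyp}
must fail for $\cH$. So the $p$-elements of the smaller isotropy groups generate
a normal subgroup of $\cH$ of index prime to $p$. This subgroup contains all
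$p$-elements of $\cH$, and the inductive hypothesis applies to its generators.

(b) The pointwise stabilizer $\cH$ of $V^g$ is an isotropy group with
$V^\cH = V^g$. By maximality, every element of order $p$ in $\cH$ has fixed space
$V^g$. Since $\kk \oplus V^*$ is a direct summand of $\kk[V]$,
Proposition~\ref{SS:linearforms} yields $\mu(\cH,\kk[V]) \le 2p-2$. Now apply
formula (a) of the Theorem.
\qed

\subsection{Remarks and examples} \label{SS:concluding}

\subsubsection{Which groups contribute}
If a proper isotropy subgroup of $\cH$ has index prime to $p$, then $1 \in \ft$,
and Lemma~\ref{SS:trace} gives $\mu(\cH,X) = \infty$. Therefore, the Theorem only
involves those $\cH$ that have the same fixed space as their Sylow $p$-subgroups.
If $p^2 \nmid |\G|$, the relevant cohomology is ordinary group cohomology, as in
\cite{K01}. If $\G \neq 1$ is a cyclic $p$-group, then
$\mu(\G,\kk) = 1$ by Proposition~\ref{SS:constant} when $p=2$ and by the next
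paragraph in general. We recover the formula
$\depth \kk[V]^\G = \min\{n, \dim V^\G + 2\}$ of \cite{ES}.

\subsubsection{Low degrees}
The complex $C^\bullet(\Omega_\cH,\kk)$ is the bottom row of a spectral sequence
$$
E_1^{i,j} = \bigoplus_{\underline{\omega}} H^j(\cH_{\underline{\omega}},\kk)
\Rightarrow H^{i+j}(\cH,\kk)\ ;
$$
see \cite[VII.7]{brown}. Its low degree terms form an exact sequence
$$
0 \to H^1(\Omega_\cH,\kk) \to \Hom(\cH,\kk) \to \varprojlim_{\K} \Hom(\K,\kk)
\to H^2(\Omega_\cH,\kk)\ .
$$
Here the limit consists of the families of homomorphisms on the smaller isotropy
groups that are compatible with inclusions and conjugation. So the condition on
$H^1$ in the Theorem contains the known bireflection theorem, while the condition
on $H^2$ requires all such families to extend to $\cH$ when $\codim V^\cH \ge 4$.

For example, let $\G = \FF_p^2$ act on $\kk^3$ by
$(x,y_1,y_2) \mapsto (x + a_1y_1 + a_2y_2, y_1, y_2)$, and let $V$ be the sum of
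two copies of this module. Every subgroup is an isotropy group, and each of them
is generated by bireflections. However, for $\cH = \G$ the above limit has
dimension $p+1 > 2$. Thus $\mu(\G,\kk) \le 2$ and
$\Fdepth \kk[V]^\G \le 5 < \dim V$.

\subsubsection{Sharpness} \label{SSS:sharp}
Let $q = p^m$ and let $\G \cong \FF_q \rtimes \FF_q^\times$ be the group of all
matrices $\left(\begin{smallmatrix} 1 & a \\ 0 & \lambda \end{smallmatrix}\right)$
in $\GL_2(\FF_q)$, acting on $V = (\kk^2)^{\oplus c}$. All elements of order $p$
have the same fixed space $V^\G$, which has codimension $c$. A positive multiple
of $q-1$ is not a sum of fewer than $m(p-1)$ powers of $p$. Therefore,
\eqref{E:classes} shows that $\mu(\G,\kk) = m(2p-3)$, and so
$$
\Fdepth \kk[V]^\G = \min\{\, 2c,\ c + 1 + m(2p-3) \,\}\ .
$$
Taking $c = 1 + m(2p-3)$, we see that the bound in part (a) of the Corollary
cannot be lowered. On the other hand, part (b) gives
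$\depth \kk[V]^\G \le c + 2p-1$. Thus the F-depth can exceed the depth by an
arbitrary amount.

Next, let $\G$ be the symmetric group of degree $p$ and let $V$ be the sum of two
copies of its standard permutation module. All proper isotropy groups have order
prime to $p$, and $\kk[V]$ is the direct sum of a trivial and a projective module.
Hence $\mu(\G,\kk[V]) = \mu(\G,\kk) = 2p-3$, and the Theorem gives
$\depth \kk[V]^\G = 2p = \dim V$. The elements of order $p$ have fixed spaces of
codimension $2p-2$. So the constant $2p-1$ in part (b) of the Corollary cannot be
lowered by more than $1$.

\subsubsection{Separating algebras}
Let $B$ be a finitely generated graded subalgebra of $\kk[V]^\G$ having the same
perfect closure as $\kk[V]^\G$. The graded separating algebras studied by
Dufresne, Elmer and Kohls \cite{DEK} are of this kind. Then
$\depth B \le \Fdepth \kk[V]^\G$. Consequently, formula (b) of the Theorem bounds
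the depths of all these algebras, and part (a) of the Corollary holds with
$\delta = 0$ as soon as one of them is {\cm}.

\subsubsection{A question}
Assume that $\kk[V]^\G$ itself is {\cm}. I do not know whether the dependence on
$m$ can then be removed from part (a) of the Corollary, so that the $p$-elements
that are $(2p-1)$-reflections always generate a subgroup of index prime to $p$.
By the argument of \S\ref{SS:corollary}, this would follow if \eqref{E:hyp}
implied $\mu(\G,\kk[V]) \le 2p-2$. Propositions~\ref{SS:constant} and
\ref{SS:linearforms} establish that implication when $q=p$ and when $\M = 1$.

\end{document}
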